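# Subnormality of a commuting pair from one of its powers: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto, Lee and Yoon proved that, for a commuting 2-variable weighted shift with subnormal components and a core of tensor form, the pairs $(T_1,T_2)$, $(T_1^2,T_2)$ and $(T_1,T_2^2)$ are either all subnormal or all not subnormal. We give a half-page proof from the spectral theorem and the Weierstrass approximation theorem. It needs no assumption on the core, applies to every power $(T_1^m,T_2^n)$, and proves the conjecture that accompanies their theorem.

## 1. Introduction

All operators are bounded and act on complex Hilbert spaces. An operator is *subnormal* if it is the restriction of a normal operator to an invariant subspace. A pair is *subnormal* if it is the restriction of a commuting pair of normal operators to a common invariant subspace. Two commuting subnormal operators need not form a subnormal pair.

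A *2-variable weighted shift* is a pair $\mathbf T=(T_1,T_2)$ on $\ell^2(\mathbb Z_+^2)$ given by
$$T_1e_{ij}=\alpha_{ij}e_{i+1,j},\qquad T_2e_{ij}=\beta_{ij}e_{i,j+1},$$
with bounded, strictly positive weights. Its *core* is its restriction to the closed span of the $e_{ij}$ with $i,j\ge1$. The class $\mathcal{TC}$ consists of the commuting shifts with $T_1$ and $T_2$ subnormal whose core has the tensor form $(I\otimes W,\,W'\otimes I)$, where $W,W'$ are unilateral weighted shifts.

The main theorem of [1] is the following.

**Theorem A** (Curto, Lee and Yoon [1, Theorem 3.9]). *If $\mathbf T\in\mathcal{TC}$, then*
$$(T_1,T_2^2)\text{ is subnormal}\iff(T_1^2,T_2)\text{ is subnormal}\iff(T_1,T_2)\text{ is subnormal}.$$

### Previous results

The proof in [1] splits $(T_1,T_2^2)$ into two weighted shifts. It uses a two-variable backward extension theorem to express the subnormality of each summand, and of $\mathbf T$, by inequalities between measures. It then computes the extremal and marginal measures involved and compares the inequalities.

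The same authors extended Theorem A to all powers $(T_1^m,T_2^n)$ in [3]. That proof describes each shift in $\mathcal{TC}$ by five parameters, follows them through a decomposition of the power, and applies the subnormality criterion of [2]. They treated shifts with diagonal core in [4].

The most general result I know is due to S. H. Lee, W. Y. Lee and Yoon [5]. It gives the same conclusion when a "corner" of the shift is subnormal, and covers both kinds of core. I have not seen the proofs in [4] and [5], and I quote the statement of [5] from memory.

### What is new

Each of these results assumes something about the joint behaviour of $T_1$ and $T_2$ on a subspace. No such assumption is needed, and the proof is much shorter without one.

**Theorem 1.** *Let $\mathbf T=(T_1,T_2)$ be a commuting 2-variable weighted shift with $T_1$ and $T_2$ subnormal, and let $m,n\ge1$. Then $\mathbf T$ is subnormal if and only if $(T_1^m,T_2^n)$ is subnormal.*

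Theorem A follows by taking $(m,n)=(1,2)$ and $(2,1)$.

The proofs in [1] and [3] build a representing measure for $\mathbf T$ outward from the core. Here the normal extension of the power supplies the measure at once, and we check its missing moments one column or row at a time. This removes the decomposition, the backward extensions and all explicit computation of measures.

Section 2 contains the whole proof and uses no result on weighted shifts or subnormal operators. The remaining sections are supplements. Section 3 deduces Conjecture 3.11 of [1] and extends Theorem 1 to arbitrary commuting subnormal operators. To my knowledge, neither Theorem 1 nor this extension has appeared before. Section 4 obtains the three counterexamples announced in the abstract of [1] from a single formula.

The ingredients are classical. Step 3 below is the usual construction behind the theorem of Berger and Gellar–Wallen [6], extended to several variables by Jewell and Lubin [7]. The change of variable $t\mapsto t^n$ was applied to powers of shifts by Curto and Park [8]. Pietrzycki and Stochel [9] used moment methods for a related problem on subnormal roots of one operator.

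## 2. Proof of Theorem 1

In this section, "measure" means a finite positive Borel measure with compact support, and $0^0=1$.

If $\mathbf T$ has a commuting normal extension, its powers extend $(T_1^m,T_2^n)$. Conversely, let $(N_1,N_2)$ be a commuting normal extension of $(T_1^m,T_2^n)$. Put $x=e_{00}$.

**Step 1: the measure.** By Fuglede's theorem, $N_1,N_2,N_1^*,N_2^*$ all commute. Hence $P=(N_1^*N_1)^{1/m}$ and $Q=(N_2^*N_2)^{1/n}$ are commuting positive operators. The spectral theorem gives a measure $\mu$ on $[0,\infty)^2$ with $\langle P^iQ^jx,x\rangle=\int s^it^j\,d\mu$ for all $i,j\in\mathbb Z_+$. Since $\langle P^{mk}Q^{nl}x,x\rangle=\|N_1^kN_2^lx\|^2$, the identity
$$\|T_1^iT_2^jx\|^2=\int s^it^j\,d\mu(s,t)\tag{1}$$
holds whenever $m\mid i$ and $n\mid j$.

**Step 2: (1) holds for all $i,j$.** Fix $i$ divisible by $m$, and let $R$ be a normal extension of $T_2$. The spectral measure $\nu$ of $R^*R$ at the vector $T_1^ix$ satisfies
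$$\|T_1^iT_2^jx\|^2=\|R^jT_1^ix\|^2=\int t^j\,d\nu(t)\qquad\text{for all }j\in\mathbb Z_+.$$
Comparing this with Step 1 gives
$$\int f(t)\,d\nu(t)=\int s^if(t)\,d\mu(s,t)\tag{2}$$
whenever $f$ is a polynomial in $t^n$. These polynomials are uniformly dense in $C[0,c]$ for every $c>0$, by the Weierstrass theorem in the variable $u=t^n$. So (2) holds for every continuous $f$. Taking $f(t)=t^j$ proves (1) for all $j$, provided $m\mid i$.

Now fix any $j$. We know (1) for all $i$ divisible by $m$. The same argument, with the roles of $T_1$ and $T_2$ exchanged, gives (1) for all $i$.

**Step 3: the normal extension.** Let $\lambda$ be normalized Haar measure on the torus $\{(z,w):|z|=|w|=1\}$. On $L^2(\mu\times\lambda)$, let $M_1$ and $M_2$ be multiplication by $\sqrt s\,z$ and $\sqrt t\,w$. These are commuting bounded normal operators.

The functions $M_1^iM_2^j1$ are mutually orthogonal, with squared norms $\int s^it^j\,d\mu$. The vectors $T_1^iT_2^jx$ are nonzero multiples of the $e_{ij}$, so they form an orthogonal basis of $\ell^2(\mathbb Z_+^2)$. By (1), the assignment
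$$V\,T_1^iT_2^jx=M_1^iM_2^j1$$
extends to an isometry $V$. It satisfies $VT_1=M_1V$ and $VT_2=M_2V$. Hence $\mathbf T$ is subnormal. ∎

## 3. Consequences

**Corollary 2** (Conjecture 3.11 of [1]). *Let $(T_1,T_2)$ be a commuting 2-variable weighted shift. If $(T_1,T_2^2)$ and $(T_1^2,T_2)$ are subnormal, then so is $(T_1,T_2)$.*

*Proof.* The first hypothesis makes $T_1$ subnormal, and the second makes $T_2$ subnormal. Apply Theorem 1. ∎

Only Step 3 used the fact that $\mathbf T$ is a weighted shift. For general operators we replace it by the classical Embry–Lambert–Lubin criterion (see [10]; the form below is recorded in [11, (2.1)]):

> A commuting pair $(T_1,T_2)$ is subnormal if and only if, for every vector $x$, the function $\gamma_x(i,j)=\|T_1^iT_2^jx\|^2$ is positive definite on $\mathbb Z_+^2$. This means that $\sum_{k,l\in\mathbb Z_+^2}\gamma_x(k+l)\,c_k\overline{c_l}\ge0$ for every finitely supported family of complex numbers $(c_k)$.

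**Theorem 3.** *Let $T_1,T_2$ be any commuting subnormal operators, and let $m,n\ge1$. Then $(T_1,T_2)$ is subnormal if and only if $(T_1^m,T_2^n)$ is subnormal.*

*Proof.* Necessity is clear. If the power is subnormal, Steps 1 and 2 apply without change to every vector $x$. The sum in the criterion therefore equals $\int\big|\sum c_{ij}s^it^j\big|^2d\mu\ge0$. ∎

## 4. The accompanying counterexamples

This section is not needed for Theorem A. A pair $(S_1,S_2)$ is *hyponormal* if the operator matrix $(S_l^*S_r-S_rS_l^*)_{r,l=1}^2$ is positive. Put $S_0=I$. By taking a Schur complement, this is equivalent to
$$\sum_{r,l=0}^2\langle S_rx_l,S_lx_r\rangle\ge0\qquad\text{for all vectors }x_0,x_1,x_2.\tag{3}$$
Subnormal pairs are hyponormal, because for a commuting normal extension $(N_1,N_2)$ the sum is $\|x_0+N_1^*x_1+N_2^*x_2\|^2$.

For $q\in\{\tfrac12,\tfrac34\}$, define
$$L(g)=g(1,0)+g(0,1)+g(\tfrac12,q)-\tfrac1{32}\,g(0,0),\qquad\gamma_{ij}=L(s^it^j).$$
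The numbers $\gamma_{ij}$ are positive and nonincreasing in each index. Put $f_{ij}=\sqrt{\gamma_{ij}}\,e_{ij}$. Then $T_1f_{ij}=f_{i+1,j}$ and $T_2f_{ij}=f_{i,j+1}$ define a commuting weighted shift with weights at most 1.

A negative mass at the origin also underlies examples of Curto and Yoon [12]. The reduction of (3) in the next proof is Curto's six-point test [13].

**Proposition 4.** *For both values of $q$, every monomial $T_1^aT_2^b$ is subnormal. Moreover:*

1. *If $q=\frac34$, then $(T_1,T_2)$ is hyponormal and $(T_1^2,T_2)$ is not. In particular, $(T_1,T_2)$ is not subnormal.*
2. *If $q=\frac12$, then $(T_1^2,T_2)$ is hyponormal and $(T_1,T_2)$ is not.*

*Proof.* Let $(a,b)\ne(0,0)$, $W=T_1^aT_2^b$ and $h=s^at^b$. The operator $W$ is an orthogonal sum of unilateral weighted shifts. A summand starting at $f_{ij}$ has moments $\|W^rf_{ij}\|^2=L(s^it^jh^r)$, $r\ge0$.

If $(i,j)\ne(0,0)$, the negative term of $L$ vanishes. If $(i,j)=(0,0)$, it is absorbed by a positive term, since $h$ vanishes at the origin and at one of $(1,0)$, $(0,1)$. In both cases we have the moments of a positive measure on $[0,1]$. Step 3 in one variable extends each summand to a normal contraction, so $W$ is subnormal.

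Now let $(S_1,S_2)=(T_1^m,T_2)$ with $m\in\{1,2\}$. Put $u_0=(0,0)$, $u_1=(m,0)$ and $u_2=(0,1)$. It suffices to test (3) on finite sums
$$x_r=\sum_{k\in\mathbb Z^2}c_{r,k}\,f_{k+u_r},$$
where terms with $k+u_r\notin\mathbb Z_+^2$ are omitted. By orthogonality, the sum in (3) splits into one contribution for each $k$.

If $k\notin\mathbb Z_+^2$, at most one index $r$ occurs, and the contribution is nonnegative. If $k=(i,j)\in\mathbb Z_+^2$, the contribution is
$$L\big(s^it^j\,|c_{0,k}+c_{1,k}s^m+c_{2,k}t|^2\big),$$
which is nonnegative when $k\ne(0,0)$. Thus $(T_1^m,T_2)$ is hyponormal if and only if $L(|g|^2)\ge0$ for all $g\in\operatorname{span}\{1,s^m,t\}$.

Put $d=1-2^{-m}-q$. If $(m,q)$ is $(2,\frac34)$ or $(1,\frac12)$, then $d=0$. The function $g=1-s^m-t$ then gives $L(|g|^2)=-\frac1{32}$, so the pair is not hyponormal.

In the other two cases $|d|=\frac14$. Every $g$ in the span satisfies
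$$d\,g(0,0)=g(\tfrac12,q)-2^{-m}g(1,0)-q\,g(0,1).$$
Since $1+4^{-m}+q^2\le2$, the Cauchy–Schwarz inequality gives
$$\tfrac1{16}|g(0,0)|^2\le2\big(|g(\tfrac12,q)|^2+|g(1,0)|^2+|g(0,1)|^2\big).$$
This says exactly that $L(|g|^2)\ge0$. ∎

**Remark.** Proposition 4 proves the three existence statements in the abstract of [1], using different shifts. For the first statement a different example is needed. In the arXiv version of [1], Theorem 2.7(i) takes its parameter $a$ greater than $a_{int}\approx0.8386$. The shift defined there then has $\beta_{20}^2=3a^2/2>1=\beta_{21}^2$, so its component $T_2$ is not hyponormal.
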